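\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\msX}{\mathscr{X}}
\newcommand{\Op}{\mathrm{Op}_P}
\newcommand{\Rep}{\mathrm{Rep}^0_P}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title[Real opers and the maximum principle]{Opers with real monodromy \\ and the maximum principle}
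\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of adjoint type. Y. Wakabayashi proved that the space of $G$-opers on a pointed Riemann surface meets the real locus of the representation variety transversally at every oper induced from $\PGL_2$. We give a short proof of this theorem that uses no pairing on cohomology. A tangent vector common to the two spaces produces a bounded subharmonic function on the punctured surface, and the constancy of this function forces the vector to vanish. As applications, we recover the Eichler-Shimura isomorphism for $\PGL_2$-opers with real monodromy, and we extend the transversality result of Dimakis and Wentworth for $\PGL_n(\R)$ to surfaces with marked points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Theme of this paper}

A holomorphic $1$-form with real periods on a compact Riemann surface is zero, because the imaginary part of its integral is a single-valued harmonic function. Our aim is to show that the transversality theorem for opers with real monodromy in \cite{Wak2} follows from a vector-valued version of this classical argument.

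Fix a compact Riemann surface $X$ of genus $g$ with $r \geq 0$ distinct marked points $\sigma_1, \dots, \sigma_r$, where $2g-2+r>0$. Put $\msX := (X, \{\sigma_i\})$ and $D := \sum_i \sigma_i$. Let $\Gamma$ be the fundamental group of $X^* := X \setminus D$, and let $T_i \in \Gamma$ be a loop around $\sigma_i$. Let $G$ be a simple complex algebraic group of adjoint type, equipped with its split real form, and set
\[
a(G) := \frac{2g-2+r}{2} \cdot \dim (G) - \frac{r}{2} \cdot \mathrm{rk}(G).
\]

For $K = \R$ or $\C$, let $\Rep(\Gamma, G(K))$ be the set of conjugacy classes of representations $\Gamma \to G(K)$ that are irreducible over $\C$, have trivial centralizer in $G(\C)$, and send each $T_i$ to a regular unipotent element. It is a $K$-manifold of dimension $2a(G)$. The $G$-opers on $\msX$ with nilpotent residues form a complex manifold $\Op(\msX, G)$ of dimension $a(G)$, which is regarded as a submanifold of $\Rep(\Gamma, G(\C))$ by taking monodromy. Thus $\Op(\msX,G)$ and $\Rep(\Gamma, G(\R))$ both have half the real dimension of $\Rep(\Gamma, G(\C))$, and the question is whether they are transversal.

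\subsection{Statement of results}

For $G = \PGL_2$, transversality is due to G. Faltings (cf. \cite[Theorem 12]{Fal}). Wakabayashi extended it to all $G$ at the {\bf permissible} opers, i.e., those induced from $\Op(\msX, \PGL_2)$ by a principal embedding $\iota : \PGL_2 \to G$. Recently, P. Dimakis and R. Wentworth \cite{DW} proved it at every real $\mathrm{SL}_n$-oper when $r=0$. They also report that discreteness in that case has been announced by P. Etingof; we have not seen that work.

Our main result is a new proof of the following theorem, which is \cite[Theorem A]{Wak2}.

\begin{intthm}[= Theorem \ref{T:main}] \label{ThA}
Inside $\Rep(\Gamma, G(\C))$, the submanifolds $\Op(\msX, G)$ and $\Rep(\Gamma, G(\R))$ are transversal at each permissible $G$-oper lying on both. Consequently, the permissible $G$-opers with real monodromy form a discrete set.
\end{intthm}

Here is the argument. On the universal cover, a tangent vector to $\Op(\msX,G)$ is a holomorphic form $f\,dz$ with values in $\mfg := \mathrm{Lie}(G)$, and its periods give the variation of the monodromy. If the periods are real, then $u := \mathrm{Im} \int f\,dz$ is equivariant. So for any real symmetric form $b$ preserved by the monodromy, $b(u,u)$ is a function on $X^*$. It is bounded, and
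\begin{equation} \label{E:key}
\Delta\, b(u,u) = 2\, b(f, \overline{f}).
\end{equation}
Although $b$ is indefinite, it can be chosen so that the right-hand side is nonnegative and vanishes identically only if $f=0$. The maximum principle then gives $f=0$.

\begin{rema}[Comparison with earlier proofs]
\begin{itemize}
\item[(i)]
The proofs in \cite{Wak2} and \cite{DW} construct a hermitian form on cohomology, observe that real classes are isotropic, and show that the form is definite in the oper directions. In \cite{Wak2}, this requires parabolic de Rham cohomology, its comparison with group cohomology and with compactly supported cohomology, and a series computation with the Killing form in an explicit gauge. The proof in \cite{DW} is much shorter, but it rests on a rank-one identity for matrices and treats closed surfaces only.
\item[(ii)]
Our proof of Theorem \ref{ThA} needs no cup product, comparison theorem, or Killing form. It is the same for all $G$, and the marked points enter the subharmonicity argument only through the boundedness of $b(u,u)$.
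\item[(iii)]
The positive quantity itself is not new. The function $b(f,\overline{f})$ is the density of the Petersson product in the theory of Eichler and Shimura (cf. \cite{Eic}, \cite[Chap.\,8]{Shi}), and it appears for permissible opers in \cite{Wak2}. Integrating \eqref{E:key} leads back to the bilinear relation used there. Our contribution is to use \eqref{E:key} pointwise, and to choose $b$ summand by summand so that its positivity is immediate.
\end{itemize}
\end{rema}

The second theorem of \cite{Wak2} follows, as it does there, from the first. Write $\Omega := \Omega_X(D)$, where $\Omega_X$ is the sheaf of holomorphic $1$-forms, and let $V_{2j}$ be the irreducible representation of $\PGL_2$ of dimension $2j+1$.

\begin{intthm}[= Theorem \ref{T:ES}] \label{ThB}
Consider an oper in $\Op(\msX, \PGL_2)$ whose monodromy takes values in $\PGL_2(\R)$. For every $j \geq 1$, taking periods gives a decomposition
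\[
H^1_P(\Gamma, V_{2j}) = H^0(X, \Omega^{\otimes (j+1)}(-D)) \oplus \overline{H^0(X, \Omega^{\otimes (j+1)}(-D))}
\]
of parabolic cohomology. This is a real Hodge structure of weight $1$, polarized by the cup product.
\end{intthm}

Combining \eqref{E:key} with the rank-one identity of \cite{DW}, we can also drop permissibility in type $A$. This confirms the transversality conjecture of \cite{Wak2} for that type, on every pointed surface.

\begin{intthm}[= Theorem \ref{T:PGL}] \label{ThC}
For $G = \PGL_n$, the submanifolds $\Op(\msX,G)$ and $\Rep(\Gamma, G(\R))$ are transversal at all of their common points.
\end{intthm}

\subsection{Organization of this paper}

In \S\,\ref{S:flat}, we apply the maximum principle to periods of forms with values in a flat bundle. In \S\,\ref{S:opers}, we recall the moduli spaces, differentiate the monodromy map, and choose the form $b$. We also check that the real structures on $\PGL_2$ and $G$ can be matched, a point left implicit in \cite{Wak2}. Theorem \ref{ThA} is proved in \S\,\ref{SS:A}. The rest of \S\,\ref{S:proofs} is devoted to the two applications.

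\section{Flat bundles on a pointed Riemann surface} \label{S:flat}

This section contains the analytic part of the proof (cf. Proposition \ref{P:max}). Throughout, $(\mcF, \nabla)$ is a holomorphic vector bundle on $X$ with a connection having simple poles along $D$ and nilpotent residues.

\subsection{Periods}

Let the upper half plane $\HH$, with coordinate $z$, be the universal cover of $X^*$. Choose a horizontal trivialization $\HH \times V$ of the pull-back of $\mcF$. The {\bf monodromy} is the action of $\Gamma$ on $V$ for which sections of $\mcF|_{X^*}$ correspond to maps $x : \HH \to V$ with $x(\gamma z) = \gamma \cdot x(z)$.

If $t$ is a coordinate centered at $\sigma_i$, then $\mcF$ has a holomorphic frame near $\sigma_i$ in which
\begin{equation} \label{E:normal}
\nabla = d + R\,\frac{dt}{t},
\end{equation}
where $R$ is the residue. This is the classical normal form at a simple pole whose residue has no eigenvalues differing by a nonzero integer (cf. \cite[Chap.\,4, Theorem 4.1]{CL}). The columns of $\exp(-R \log t)$ form a horizontal frame, and their entries are polynomials in $\log t$.

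Let $\omega \in H^0(X, \Omega_X \otimes \mcF)$. Its pull-back to $\HH$ is an equivariant $V$-valued form $f\,dz$, which has a holomorphic primitive $A$. For $\gamma \in \Gamma$, the vector
\begin{equation} \label{E:cocycle}
c(\gamma) := A(\gamma z) - \gamma \cdot A(z)
\end{equation}
does not depend on $z$, and $c$ is a $1$-cocycle. Adding constants to $A$ changes $c$ by arbitrary coboundaries. We call $\per(\omega) := [c] \in H^1(\Gamma, V)$ the {\bf period class} of $\omega$.

\subsection{The maximum principle}

Suppose that $\Gamma$ preserves a real form $V_\R$ of $V$ and a symmetric bilinear form $b$ on $V_\R$, of any signature. We extend $b$ to $V$ by $\C$-bilinearity.

\begin{prop} \label{P:max}
If $\per(\omega) \in H^1(\Gamma, V_\R)$ and $b(f, \overline{f}) \geq 0$ on $\HH$, then $b(f,\overline{f})$ vanishes identically.
\end{prop}

\begin{proof}
Choose $A$ so that $c$ takes values in $V_\R$, and put $u := \mathrm{Im}(A)$. The imaginary part of \eqref{E:cocycle} reads $u(\gamma z) = \gamma \cdot u(z)$, so $b(u,u)$ descends to a real function on $X^*$. Since $u$ is harmonic and $u_z = f/(2\sqrt{-1})$, we have
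\[
\Delta\, b(u,u) = 8\, b(u_z, u_{\overline{z}}) = 2\, b(f, \overline{f}) \geq 0 .
\]

A punctured disc around $\sigma_i$ is the image of the sector $\{0<|t| \leq \varepsilon,\ 0 \leq \arg t \leq 2\pi\}$, which we lift to $\HH$. As $\omega$ has no pole, \eqref{E:normal} gives $dA/dt = O(|\log |t||^m)$ on this sector for some $m$. Integrating along rays, we see that $A$ is bounded there.

Hence $b(u,u)$ is a bounded subharmonic function on $X^*$. Such a function extends subharmonically across isolated points (cf. \cite[Theorem 3.6.1]{Ran}). Because $X$ is compact, it is constant, and its Laplacian is zero.
\end{proof}

\section{$G$-opers and their monodromy} \label{S:opers}

In this section, we describe the tangent vectors to $\Op(\msX,G)$ and find the form $b$ to which Proposition \ref{P:max} will be applied.

\subsection{The moduli spaces} \label{SS:moduli}

Fix a Borel subgroup $B \subseteq G$ and a maximal torus in it. A {\bf $G$-oper} on $\msX$ is a holomorphic $G$-bundle $\mcE$ on $X$ with a $B$-reduction and a logarithmic connection $\nabla$ of the following local form. In a trivialization of the $B$-bundle, and for a local generator $\partial$ of $\Omega^\vee$,
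\[
\nabla_\partial = \partial + \sum_{\alpha \ \text{simple}} \varphi_\alpha\, y_\alpha + (\text{a $\mathrm{Lie}(B)$-valued function}),
\]
where $y_\alpha$ spans the root space of $-\alpha$ and $\varphi_\alpha$ vanishes nowhere. In particular, the line bundle attached to each simple root is isomorphic to $\Omega$. For a representation $V$ of the structure group, $V_\mcE$ denotes the associated vector bundle.

Consider an oper in $\Op(\msX, \PGL_2)$, with monodromy $\mu : \Gamma \to \PGL_2(\C)$. Its residues are nilpotent and nonzero. In a horizontal trivialization over $\HH$, its Borel reduction becomes a $\mu$-equivariant local biholomorphism $\delta : \HH \to \PP^1$, the {\bf developing map}.

For $p \in \PP^1$, let $N_p$ be the unipotent radical of the stabilizer of $p$. Let $V$ be an algebraic representation of $\PGL_2$. The Borel reduction determines a subbundle $V^N_\mcE \subseteq V_\mcE$ of highest weight vectors, whose fiber at $z \in \HH$ is the space $V^{N_{\delta(z)}}$ of $N_{\delta(z)}$-fixed vectors. We set
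\[
S(V) := H^0(X, \Omega_X \otimes V^N_\mcE).
\]
For $V = V_{2j}$, we have $V^N_\mcE \cong \Omega^{\otimes j}$, and hence $S(V_{2j}) = H^0(X, \Omega^{\otimes (j+1)}(-D))$.

We use two standard facts, which describe the manifolds occurring in Theorem \ref{ThA}. Here $\iota : \PGL_2 \to G$ is a principal embedding, defined over $\R$ and compatible with the Borel subgroups, and $\PGL_2$ acts on $\mfg$ through $\iota$.

\begin{itemize}
\item[(a)]
The fine moduli space $\Op(\msX,G)$ is an affine space of dimension $a(G)$. If $\nabla$ is the connection of a permissible $G$-oper, then $\omega \mapsto \nabla + \omega$ is an isomorphism $S(\mfg) \xrightarrow{\sim} \Op(\msX, G)$ (cf. \cite[\S\,3.1]{BD}, \cite[Theorems A and 2.24]{Wak1}).
\item[(b)]
The tangent space of $\Rep(\Gamma, G(K))$ at $[\rho]$ is $H^1_P(\Gamma, \mfg_K)$, the space of classes whose restriction to each $\langle T_i \rangle$ is zero. It has $K$-dimension $2a(G)$. The velocity of a path $\rho_s$ with $\rho_0 = \rho$ is the class of $\gamma \mapsto \dot{\rho}_0(\gamma) \rho(\gamma)^{-1}$ (cf. \cite{Wei}, \cite{Gol}).
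\end{itemize}

\subsection{Differential of the monodromy map}

The following formula is classical; compare \cite{Hub} for projective structures.

\begin{lemma} \label{L:diff}
Let $(\mcE, \nabla)$ be an oper in $\Op(\msX,G)$ with monodromy $\rho$, and let $\omega \in H^0(X, \Omega_X \otimes \mfg_\mcE)$. Then the monodromy of $\nabla + s\omega$ has velocity $\per(\omega)$ at $s=0$.
\end{lemma}

\begin{proof}
Regard $G$ as a matrix group, and work in a horizontal trivialization for $\nabla$. Let $\Phi_s : \HH \to G$ solve $d\Phi_s = -s\omega \Phi_s$ with $\Phi_s(z_0) = 1$. Then $\Phi_s = 1 - sA + O(s^2)$, where $A := \int_{z_0}^z \omega$. The monodromy of $\nabla + s\omega$ is
\[
\rho_s(\gamma) = \Phi_s(\gamma z)^{-1} \rho(\gamma) \Phi_s(z).
\]
Therefore $\dot{\rho}_0(\gamma)\rho(\gamma)^{-1} = A(\gamma z) - \rho(\gamma) A(z) \rho(\gamma)^{-1}$, which is \eqref{E:cocycle}.
\end{proof}

\subsection{An invariant form}

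We realize $V_{2j}$ as the symmetric tensors in $(\C^2)^{\otimes 2j}$, with the action twisted by $\det^{-j}$. Its real form $V_{2j,\R}$ consists of the real tensors.

\begin{lemma} \label{L:form}
Let $V$ be a representation of $\PGL_2$ defined over $\R$. There is an invariant symmetric bilinear form $b$ on $V_\R$ such that, for $p \in \PP^1$ and $0 \neq x \in V^{N_p}$, we have $b(x, \overline{x}) \geq 0$, with strict inequality if $p \notin \PP^1(\R)$.
\end{lemma}

\begin{proof}
The representation $V_\R$ is a direct sum of copies of the $V_{2j,\R}$. Taking orthogonal sums of forms, we may assume that $V = V_{2j}$. Let $b_j$ be the restriction of the form $(-1)^j \det(-,-)^{\otimes 2j}$ on $(\C^2)^{\otimes 2j}$; it is real, symmetric, and invariant. If $p = [v]$, then $V^{N_p}$ is spanned by $v^{\otimes 2j}$. Since $\det(v,\overline{v})$ is purely imaginary,
\[
b_j(v^{\otimes 2j}, \overline{v}^{\otimes 2j}) = |\det(v, \overline{v})|^{2j}.
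\]
Finally, $\det(v,\overline{v}) = 0$ only if $p$ is real.
\end{proof}

\subsection{Real monodromy}

The next lemma says that $\mu$ is non-elementary. This is well known (cf. \cite{GKM} for $r=0$), and we include a proof for completeness.

\begin{lemma} \label{L:dense}
For an oper in $\Op(\msX, \PGL_2)$, the group $\mu(\Gamma)$ is Zariski dense in $\PGL_2$ and is not conjugate to a subgroup of $\mathrm{PU}_2$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, every closed subgroup of $\PGL_2$ is the stabilizer of a line in some representation (cf. \cite[Theorem 5.1]{Bor}). So if $\mu(\Gamma)$ is not dense, it preserves a line $\C w$ in some $V_{2j}$ with $j \geq 1$. The local monodromies are unipotent, so they fix $w$. By \eqref{E:normal}, the line then defines a subbundle $\mcL \subseteq (V_{2j})_\mcE$ over $X$ on which the connection has no poles. Thus $\deg(\mcL) = 0$. Since $\deg(\Omega)>0$, the morphism $\mcL \otimes \Omega^{\otimes j} \to \mathcal{O}_X$ given by $b_j$ is zero. This means that $b_j(w, v^{\otimes 2j}) = 0$ for all $[v]$ in the open set $\delta(\HH)$. These tensors span $V_{2j}$ and $b_j$ is nondegenerate, so $w=0$, a contradiction.

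Suppose that $\mu(\Gamma) \subseteq \mathrm{PU}_2$. Then $r=0$, because each $\mu(T_i)$ is a nontrivial unipotent element. The round metric pulls back by $\delta$ to a metric of positive curvature on $X$, which contradicts the Gauss-Bonnet theorem.
\end{proof}

\begin{cor} \label{C:real}
Suppose that $\iota \circ \mu$ is conjugate to a representation into $G(\R)$. After conjugating $\mu$ and the real form of $G$, we may assume that $\mu(\Gamma) \subseteq \PGL_2(\R)$ and that $\iota$ commutes with complex conjugation.
\end{cor}

\begin{proof}
Conjugate the real form so that its complex conjugation fixes $\iota(\mu(\Gamma))$ pointwise. This involution preserves the Zariski closure $\iota(\PGL_2)$. It therefore defines a real form of $\PGL_2(\C)$ containing $\mu(\Gamma)$. Up to conjugacy, the real forms are $\PGL_2(\R)$ and $\mathrm{PU}_2$, and Lemma \ref{L:dense} excludes the latter.
\end{proof}

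\begin{rema}[The monodromy map near a permissible oper] \label{R:defined}
The statement of Theorem \ref{ThA} presupposes that monodromy maps $\Op(\msX,G)$ into $\Rep(\Gamma,G(\C))$. We need this only near a permissible oper, where it can be checked directly. An element centralizing $\iota(\PGL_2)$ lies in the maximal torus and is killed by all simple roots, so it is trivial. Hence $\iota(\PGL_2)$ lies in no proper Levi subgroup and, being reductive, in no proper parabolic subgroup. By Lemma \ref{L:dense}, $\iota \circ \mu$ is then irreducible with trivial centralizer, and this is an open condition. Moreover, the connections $\nabla + \omega$ in (a) all have the same regular nilpotent residues, so their local monodromies are regular unipotent by \eqref{E:normal}.
\end{rema}

\section{Proofs of the main theorems} \label{S:proofs}

We now combine Proposition \ref{P:max} with Lemma \ref{L:form} to prove Theorem \ref{ThA}, and then deduce Theorems \ref{ThB} and \ref{ThC}.

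\subsection{Transversality at permissible opers} \label{SS:A}

\begin{thm}[= Theorem \ref{ThA}] \label{T:main}
At every permissible $G$-oper with real monodromy, $\Op(\msX,G)$ and $\Rep(\Gamma, G(\R))$ are transversal. In particular, every such oper is an isolated point of their intersection.
\end{thm}

\begin{proof}
Let $\mu$ and $\delta$ be the monodromy and the developing map of the inducing $\PGL_2$-oper. Conjugating the real form of $G$ does not change the submanifold $\Rep(\Gamma,G(\R))$. So by Corollary \ref{C:real}, we may assume that $\mu$ is real and that the representation $\mfg$ of $\PGL_2$ is defined over $\R$. By (a), (b), and Lemma \ref{L:diff}, transversality follows once we know that the $\R$-linear map
\begin{equation} \label{E:per}
\per : S(\mfg) \longrightarrow H^1_P(\Gamma, \mfg)/H^1_P(\Gamma, \mfg_\R)
\end{equation}
is bijective. Both sides have real dimension $2a(G)$, so it suffices to prove injectivity.

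Let $\omega \in S(\mfg)$ have real period class, and let $f\,dz$ be its pull-back to $\HH$. Take the form $b$ on $\mfg_\R$ given by Lemma \ref{L:form}. Since $f(z) \in \mfg^{N_{\delta(z)}}$, we have $b(f,\overline{f}) \geq 0$. Proposition \ref{P:max} gives $b(f,\overline{f}) = 0$. By Lemma \ref{L:form} again, $f$ vanishes on $\delta^{-1}(\PP^1 \setminus \PP^1(\R))$. This set is open, and it is nonempty because $\delta$ is an open map. Hence $\omega = 0$.

The two submanifolds have complementary dimensions, so a transversal intersection point is isolated.
\end{proof}

\subsection{Eichler-Shimura decompositions and Hodge structures}

Let $\Gamma$ act on $V_{2j}$ through a real $\mu$. We identify $H^1(\Gamma, V_{2j})$ with the de Rham cohomology of $(V_{2j})_\mcE$ on $X^*$ by means of \eqref{E:cocycle}. A parabolic class is exact near each $\sigma_i$, so it has a compactly supported representative. The {\bf cup product} on $H^1_P(\Gamma, V_{2j})$ is
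\[
Q([\alpha],[\alpha']) := \int_{X^*} b_j(\alpha \wedge \alpha'),
\]
where $\alpha$ and $\alpha'$ are closed and at least one of them has compact support. It is well defined by Stokes' theorem, and it is real and skew-symmetric. Since $V_{2j}$ is irreducible, the Killing form used in \cite{Wak2} gives the same pairing up to a nonzero constant.

\begin{thm}[= Theorem \ref{ThB}] \label{T:ES}
For $j \geq 1$, the map $\per$ embeds $S := S(V_{2j})$ into $H^1_P(\Gamma, V_{2j})$, and $H^1_P(\Gamma, V_{2j}) = S \oplus \overline{S}$. Moreover, $Q$ vanishes on $S \times S$, and $\sqrt{-1} \cdot Q(\omega, \overline{\omega})>0$ for every nonzero $\omega \in S$.
\end{thm}

\begin{proof}
Take $G = \PGL_{j+1}$, so that $\mfg_\R = V_{2,\R} \oplus V_{4,\R} \oplus \cdots \oplus V_{2j,\R}$. The bijection \eqref{E:per} respects this direct sum. Hence $S$ embeds into $H^1_P(\Gamma, V_{2j})$ as a complement to the real subspace. The space $S \cap \overline{S}$ is spanned by its real vectors, so it is zero. Comparing dimensions gives the decomposition.

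Let $\omega \in S$. Near $\sigma_i$, write $\omega = \sum_{k \geq 1} h_k t^{k-1} dt$ in the frame of \eqref{E:normal}. Then $\omega = \nabla \eta_i$ for the holomorphic section $\eta_i := \sum_{k \geq 1} (k+R)^{-1} h_k t^k$. Multiplying the $\eta_i$ by cutoff functions, we obtain a smooth section $\eta$ such that $\omega - \nabla \eta$ has compact support in $X^*$. For $\omega'$ in $S$ or in $\overline{S}$, we get
\[
Q(\omega, \omega') = \int_{X^*} b_j(\omega \wedge \omega') - \int_{X^*} d\, b_j(\eta, \omega').
\]
The coefficients of both integrands grow at most like powers of $|\log |t||$, so the integrals converge. The second is zero by Stokes' theorem, as the boundary terms on $|t| = \varepsilon$ are $O(\varepsilon^2 |\log \varepsilon|^m)$ for some $m$. The first vanishes for $\omega' \in S$, since $dz \wedge dz = 0$. For $\omega' = \overline{\omega} \neq 0$, it gives
\[
\sqrt{-1} \cdot Q(\omega, \overline{\omega}) = \int_{X^*} b_j(f, \overline{f})\, \sqrt{-1}\, dz \wedge d\overline{z},
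\]
which is positive by Lemma \ref{L:form}.
\end{proof}

\subsection{Arbitrary $\PGL_n$-opers}

In the last proof, the use of rank-one representatives and the identity \eqref{E:rank} are taken from \cite{DW}.

\begin{thm}[= Theorem \ref{ThC}] \label{T:PGL}
Let $G = \PGL_n$. Then $\Op(\msX,G)$ and $\Rep(\Gamma,G(\R))$ are transversal at every common point.
\end{thm}

\begin{proof}
Let $(\mcE,\nabla)$ be an oper at a common point, trivialized over $\HH$ so that its monodromy $\rho$ is real. Let $\mfm \subseteq \mathfrak{sl}_n$ be the $B$-stable space of strictly upper triangular matrices supported in the first row. The bundle $\mfm_\mcE$ has a filtration with graded pieces $\Omega^{\otimes j}$ for $1 \leq j \leq n-1$. So by the Riemann-Roch theorem, $W := H^0(X, \Omega_X \otimes \mfm_\mcE)$ satisfies
\[
\dim (W) \geq \sum_{j=1}^{n-1} \bigl( (2j+1)(g-1) + jr \bigr) = a(G).
\]
For $\omega \in W$, the connections $\nabla + s\omega$ are opers with the same residues as $\nabla$. Hence $\per(W)$ is tangent to $\Op(\msX,G)$ by Lemma \ref{L:diff}. By (b), it suffices to show that every $\omega \in W$ with real period class is zero.

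The Borel reduction gives an equivariant holomorphic map $\HH \to \PP^{n-1}$, which we lift to $v : \HH \to \C^n \setminus \{0\}$. Then $f = v \otimes \lambda$ for a holomorphic map $\lambda : \HH \to (\C^n)^\vee$, and
\begin{equation} \label{E:rank}
\mathrm{tr}(f \overline{f}) = |\lambda(\overline{v})|^2 \geq 0.
\end{equation}
Proposition \ref{P:max}, applied to the trace form, gives $\lambda(\overline{v}) = 0$. The function $\lambda(z)(\overline{v(z')})$ is holomorphic in $z$, antiholomorphic in $z'$, and zero for $z=z'$. It therefore vanishes identically. The vectors $v(z')$ span $\C^n$ because $\rho$ is irreducible. Hence $\lambda = 0$, and so $\omega = 0$.
\end{proof}

\end{document}
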